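\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions of a semilinear elliptic problem\\ outside an unbounded recurrent obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-\Delta u+u=u^{p-1}$ outside an unbounded obstacle contained in a cylinder. We prove that it has infinitely many positive solutions whenever the obstacle is recurrent along the axis. The obstacle may be almost periodic or random, of any size and without symmetries.
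\end{abstract}

{\small\noindent{\bf Mathematics Subject Classification:} 35J20; 35J61; 35B15.}

\section{Introduction, main result and examples}

We study the solvability of
\[
(P)\qquad
\left\{\begin{array}{ll}
-\Delta u+u=u^{p-1}&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u\in H^1_0(\Omega),
\end{array}\right.
\]
where $N\ge3$, $2<p<2N/(N-2)$, and $\Omega=\R^N\setminus K$ is the complement of an unbounded closed set $K$, the \emph{obstacle}.

For bounded obstacles the existence question is settled. The infimum of the energy is not attained, but Benci and Cerami \cite{BeC} showed that compactness is lost only through copies of the ground state of $\R^N$, and found a solution when $K$ is small. Bahri and Lions \cite{BL} then removed the smallness assumption by means of the topological argument of Bahri and Coron \cite{BaC}.

For unbounded obstacles there may be no solution. By a theorem of Esteban and Lions \cite{EL}, this is the case when some component of the normal to $\partial\Omega$ has constant sign and is not identically zero. Existence is known under assumptions that control the problems at infinity. Molle treated domains whose boundary flattens or shrinks at infinity \cite{M1}, and an axially symmetric domain in which compactness fails at every level \cite{M2}. The closest result to ours is due to Cerami, Molle and Passaseo \cite{CMP}. They proved existence and multiplicity when $K$ lies in a cylinder
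\[
\cC=\{x=(y,z)\in\R^h\times\R^k\ :\ |y|\le R\},\qquad h\ge2,\quad k\ge1,\quad h+k=N,
\]
and is periodic in all the variables $z$.

Is periodicity needed? For homoclinic orbits of Hamiltonian systems, Serra, Tarallo and Terracini \cite{STT} showed that almost periodicity is enough. Their result was extended to recurrent coefficients in \cite{MNT}, to a class of elliptic equations in \cite{AC} and to indefinite problems in \cite{P}. These papers work at a mountain pass or ground state level. For $(P)$ that level gives nothing, since a minimizing sequence simply moves away from the obstacle. The method of \cite{BL,CMP}, on the other hand, runs through many energy levels and requires a description of all Palais-Smale sequences at each of them. Without periodicity there are in general uncountably many problems at infinity, whose critical levels are unknown. To our knowledge the question has remained open, even for an almost periodic row of balls in $\R^3$.

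We answer it under a recurrence assumption only. For closed sets, we write $K_n\to K'$ if $\min\{1,\dist(x,K_n)\}\to\min\{1,\dist(x,K')\}$ for every $x\in\R^N$. We assume that $K\neq\emptyset$ and that
\begin{itemize}
\item[$(K_1)$] $K\subset\cC$ and, if $k\ge2$, $K$ is periodic in each of $z_1,\dots,z_{k-1}$;
\item[$(K_2)$] there is $\theta>0$ such that $|K\cap B(x,s)|\ge\theta s^N$ for all $x\in K$ and $s\in(0,1]$;
\item[$(K_3)$] there are numbers $\tau_j$, $j\in\Z$, with $\tau_j\to\pm\infty$ as $j\to\pm\infty$, such that $K-\tau_je_N\to K$ as $|j|\to\infty$.
\end{itemize}
Condition $(K_2)$ is a weak regularity requirement, satisfied by uniformly Lipschitz obstacles. Condition $(K_3)$ says that $K$ is \emph{recurrent} in the direction $x_N=z_k$.

\begin{teo}\label{T}
Let $K$ satisfy $(K_1)$--$(K_3)$ and let $\Omega=\R^N\setminus K$ be connected. Then $(P)$ has infinitely many solutions. More precisely, there are solutions $u_j$, $j\in\Z$, and numbers $t_j$, with $t_j\to\pm\infty$ as $j\to\pm\infty$, such that
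\[
\sup_j\|u_j\|_{H^1}\le C(N,p,R),\qquad \inf_j\int_\Omega e^{-|x-t_je_N|}u_j\,dx>0 .
\]
\end{teo}

When $k=1$ no periodicity is left. For example, the theorem applies to the tube $\{|y|\le\varphi(x_N)\}$, where $\varphi$ is Lipschitz and almost periodic with $\inf\varphi>0$, and to tubes or rows of obstacles whose shape varies almost periodically without any symmetry. By the Poincar\'e recurrence theorem, $(K_3)$ also holds almost surely for any random obstacle that is stationary along the axis.

The proof is by contradiction, and uses only Palais-Smale sequences that lie on curves of descent. Such sequences were exploited in \cite{CES,STT}, and we borrow from \cite{STT} the idea of examining them where the problem nearly repeats itself. If $(P)$ had no solution, no mass could travel along the obstacle past one of these places. The new difficulty is that mass could leave the obstacle, travel far from it and come back further on. We rule this out by proving that the attraction between bumps far from the cylinder cannot balance the repulsion of the obstacle. It follows that the energy of every descent curve tends to an integer multiple of the ground state energy. We then run the argument of \cite{BaC} on the sublevels of this limit value, in place of those of the energy. Obstacles with arbitrarily long gaps need a separate argument, in which descent curves are confined by barriers for the barycentre, as in \cite{M2}.

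Condition $(K_3)$ cannot be dropped. If $\varphi$ is smooth and strictly monotone, with values in $[1,2]$ and bounded derivatives, then $\{|y|\le\varphi(x_N)\}$ satisfies $(K_1)$ and $(K_2)$, and $(P)$ has no solution by \cite{EL}. Our method does not cover obstacles that are non-periodic in two or more directions.

Section 2 introduces the descent flow and collects the tools we need. In Section 3 we study how Palais-Smale sequences behave near the obstacle. Section 4 contains the proof of Theorem \ref{T}.

\section{Notation, variational framework and preliminary facts}

We use the following notation.
{\small
\begin{itemize}
\item $\|u\|$ and $\langle u,v\rangle$ are the norm and scalar product of $H^1(\R^N)$, and $|u|_p$ is the norm of $L^p(\R^N)$. Functions in $H^1_0(\Omega)$ are extended by zero.
\item $c,C$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$.
\item $\omega$ is the positive radial solution of $(P)$ in $\R^N$. It decays, with its gradient, at least like $e^{-|x|}$, and every solution of $(P)$ in $\R^N$ is a translate of it \cite{GNN,Kw}.
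\item For $u\ge0$, $u\ne0$, we denote by $\hat u$ the positive multiple of $u$ with $\|\hat u\|^2=|\hat u|_p^p$.
\item $\zeta(x)=\min\{1,\dist(x,K)\}$.
\end{itemize}}

From now on $\Omega$ need not be connected, and a \emph{solution} is a nonzero, nonnegative weak solution in $H_0^1(\Omega)$. If $\Omega$ is connected, such a solution is positive by the maximum principle.

Set
\[
M=\{u\in H^1_0(\Omega)\setminus\{0\}\ :\ u\ge0,\ \|u\|^2=|u|_p^p\},\qquad E(u)=\frac{\|u\|^2}{\|\omega\|^2}.
\]
Since $\omega$ minimizes $\|u\|/|u|_p$ in $H^1(\R^N)$, we have $E\ge1$ on $M$. Define $T(u)\in H^1_0(\Omega)$ by $\langle T(u),\varphi\rangle=\int(u^+)^{p-1}\varphi$ for all $\varphi\in H_0^1(\Omega)$, and put $F(u)=T(u)-u$. Then $T(u)\ge0$, and $F$ is Lipschitz on bounded sets. A \emph{Palais-Smale sequence} is a bounded sequence $(u_n)$ in $M$ with $F(u_n)\to0$.

Consider the equation
\[
\dot u=F(u)-\frac p{p-2}\,\frac{\|F(u)\|^2}{\|u\|^2}\,u .
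\]
On the manifold $\{u\neq0:\|u\|^2=|u^+|_p^p\}$ we have $\langle F(u),u\rangle=0$, and the right hand side is tangent to this manifold. The equation has the form $\dot u=T(u)-a(t)u$, so it preserves nonnegativity. Moreover $\frac d{dt}\|u\|^2=-\frac{2p}{p-2}\|F(u)\|^2$. Hence it defines a continuous semiflow $\eta:[0,\infty)\times M\to M$ along which $E$ decreases. The function
\[
L(u)=\lim_{t\to\infty}E(\eta(t,u))=\inf_{t\ge0}E(\eta(t,u))
\]
is upper semicontinuous. On bounded subsets of $M$ we have $\|\dot u\|\le C\|F(u)\|$, hence $\|F(\eta(t,u))\|\ge e^{-Ct}\|F(u)\|$. Integrating the square over $[0,1]$ gives
\begin{equation}\label{grad}
\|F(u)\|^2\le C\,(E(u)-L(u)).
\end{equation}
In particular $(\eta(t_n,u))$ is a Palais-Smale sequence whenever $t_n\to\infty$.

A \emph{profile} of a bounded sequence $(u_n)$ in $H^1(\R^N)$ is the weak limit, along a subsequence, of $u_n(\cdot+(0,z_n))$ for some $z_n\in\R^k$. For $u\ge0$ we measure the mass near the cylinder by
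\[
q_u(z)=\int_{\R^N}e^{-|x-(0,z)|}u(x)\,dx,\qquad Q(u)=\sup_{z\in\R^k}q_u(z).
\]
The maps $u\mapsto q_u(z)$ are weakly continuous and uniformly Lipschitz, and $q_u(z)\to0$ as $|z|\to\infty$. Every profile $v$ satisfies $Q(v)\le\limsup Q(u_n)$, and $Q(u_n)\to0$ if and only if all profiles vanish.

\begin{lemma}\label{sub}
Every Palais-Smale sequence satisfies
\begin{equation}\label{mu}
-\Delta u_n+u_n=u_n^{p-1}-\mu_n+o(1)\quad\mbox{in }H^{-1}(\R^N),
\end{equation}
where the $\mu_n$ are nonnegative measures supported in $\cC$. Each of its profiles $v$ satisfies $-\Delta v+v=v^{p-1}-\mu$ with such a measure $\mu$, and either $v=0$ or $\|v\|\ge\|\omega\|$.
\end{lemma}

\begin{proof}
Let $w=T(u_n)$ and $0\le\varphi\in C_0^\infty(\R^N)$. Test the equation for $w$ with $\varphi\min\{w/\e,1\}$ and let $\e\to0$. This gives $\langle w,\varphi\rangle\le\int u_n^{p-1}\varphi$, and equality holds if $\supp\varphi\subset\Omega$. Since $u_n-T(u_n)\to0$, we obtain \eqref{mu}, and the equation for $v$ follows in the limit. Testing it with $v$ gives $\|v\|^2\le|v|_p^p$. So, if $v\ne0$, then $\|v\|\ge\|\hat v\|\ge\|\omega\|$.
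\end{proof}

\begin{lemma}\label{stab}
Let $K_n\to K'$, where the $K_n$ satisfy $(K_2)$ with the same $\theta$. Let $0\le u_n\in H^1_0(\R^N\setminus K_n)$ converge weakly to $v\neq0$, and suppose that the norm of $-\Delta u_n+u_n-u_n^{p-1}$ in $H^{-1}(\R^N\setminus K_n)$ tends to $0$. Then $v$ is a solution in $\R^N\setminus K'$.
\end{lemma}

\begin{proof}
A compact subset of $\R^N\setminus K'$ misses $K_n$ for large $n$, so $v$ solves the equation in $\R^N\setminus K'$. We may assume that $u_n\to v$ a.e. Then $v=0$ at almost every point that belongs to infinitely many $K_n$. Hence, for every bounded measurable set $A$,
\begin{equation}\label{fatou}
|\{v=0\}\cap A|\ge\limsup_n|K_n\cap A| .
\end{equation}
By $(K_2)$, the set $\{v=0\}$ has positive lower density at every point of $K'$. Quasi-every point is a Lebesgue point of the quasicontinuous representative of $v$, so this representative vanishes quasi-everywhere on $K'$. This is equivalent to $v\in H^1_0(\R^N\setminus K')$; for both facts see \cite[Theorems 6.2.1 and 9.1.3]{AH}.
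\end{proof}

\begin{lemma}\label{split}
Let $u_n\ge0$ be bounded in $H^1(\R^N)$ and satisfy \eqref{mu}. If $Q(u_n)\to0$ then, along a subsequence, there are an integer $m\ge0$ and points $\xi^i_n=(y^i_n,z^i_n)$ such that
\[
\Big\|u_n-\sum_{i=1}^m\omega(\cdot-\xi_n^i)\Big\|\to0,\qquad |y_n^i|\to\infty,\qquad|\xi^i_n-\xi^j_n|\to\infty\quad(i\ne j).
\]
In particular $E(u_n)\to m$.
\end{lemma}

\begin{proof}
Fix $R'>0$ and consider the unit lattice cubes $I$ that meet $\{|y|\le R'\}$. Since all profiles vanish, $\sup_I|u_n|_{L^p(I)}\to0$. Therefore
\[
\int_{|y|\le R'}u_n^p\le C\|u_n\|^2\sup_I|u_n|^{p-2}_{L^p(I)}\to0 .
\]
Testing \eqref{mu} with $e^{-|y|}u_n$ we get
\[
\frac12\int e^{-|y|}\big(|\nabla u_n|^2+u_n^2\big)\le\int e^{-|y|}u_n^p+o(1)=o(1).
\]
So $u_n\to0$ in $H^1(\{|y|<R+1\})$, and \eqref{mu} gives $\mu_n\to0$ in $H^{-1}(\R^N)$. Thus $(u_n)$ is a bounded nonnegative Palais-Smale sequence for the equation in the whole space. Up to a subsequence and an error tending to $0$ in $H^1$, such a sequence is a finite sum of mutually diverging translates of $\omega$ \cite{BeC,BL}. Finally, $|y_n^i|\to\infty$ because $Q(u_n)\to0$.
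\end{proof}

We locate bumps by a local version of the barycentre of \cite{CP,BW}. Put $\tilde u(x)=\int_{B(x,1)}u$ and $b=\frac12\tilde\omega(0)$, and fix $D_1$ such that $\tilde\omega<b/2$ outside $B(0,D_1)$. Call $u$ an \emph{$m$-bump function} if $\|u-\sum_{i=1}^m\omega(\cdot-\xi^i)\|<\kappa$ for some points $\xi^i$ at mutual distances greater than $1/\kappa$. We fix $\kappa=\kappa(m)<1/(10D_1)$ so small that $\{\tilde u>b\}$ then contains the points $\xi^i$ and is contained in $\bigcup_iB(\xi^i,D_1)$. This set splits into $m$ pieces, two points lying in the same piece exactly when their distance is less than $2D_1$. Let $\beta_i(u)\in B(\xi^i,D_1)$ be the barycentres of the pieces for the weight $(\tilde u-b)^+$. As an unordered $m$-tuple, they depend continuously on $u$.

Next, let $G$ be the fundamental solution of $-\Delta+1$ and let $\psi(t)=t^{-(N-1)/2}e^{-t}$. Recall that $\int G=1$, that $\nabla G=-|\nabla G|\,x/|x|$ is integrable, and that $G\asymp|\nabla G|\asymp\psi(|x|)$ for $|x|\ge1$.

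\begin{lemma}\label{conv}
Let $0\le f\le C_1e^{-\sigma|x|}$ with $\sigma>1$, and let $\int_{B(0,2)}f\ge c_1>0$. Then, for $|x|\ge3$,
\[
G*f\asymp|\nabla G|*f\asymp\psi(|x|),\qquad
\nabla G*f=-(|\nabla G|*f)\Big(\frac x{|x|}+O\Big(\frac1{|x|}\Big)\Big),
\]
with constants depending only on $N,\sigma,c_1,C_1$.
\end{lemma}

\begin{proof}
The lower bounds come from the integral over $B(0,2)$. If $|x-x'|\ge1$, then $\psi(|x-x'|)\le\psi(|x|)(1+|x'|)^{(N-1)/2}e^{|x'|}$. Hence
\[
\int(G+|\nabla G|)(x-x')\,(1+|x'|)f(x')\,dx'\le C\psi(|x|),
\]
the region $|x-x'|<1$ contributing $O(|x|e^{-\sigma|x|})$. It remains to note that the unit vectors in the directions of $x-x'$ and $x$ differ by at most $2|x'|/|x|$.
\end{proof}

Finally we introduce the test functions. Let $S$ be the unit sphere of $\R^h$. Let $B_m$ be the space of probability measures on $S$ supported in at most $m$ points, with the weak topology, and let $B_0=\emptyset$. For $\lambda>R+1$ and $\nu=\sum t_i\delta_{a_i}\in B_m$ put
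\[
U=\sum_it_i\,\omega(\cdot-(\lambda a_i,0)),\qquad f_\lambda(\nu)=\widehat{\zeta U}\in M.
\]
This is continuous in $(\lambda,\nu)$. The next estimate is a variant of one in \cite{BaC}.

\begin{lemma}\label{test}
There are $\lambda_0$ and an integer $m_0\ge2$, depending only on $N,p,R$, such that:

$a)$ for $m\le m_0$ and $\lambda\ge\lambda_0$, $\ \max_{B_m}E\circ f_\lambda\le m+Ce^{-\lambda/2}<m+1$;

$b)$ $\max_{B_{m_0}}E\circ f_{\lambda_0}<m_0$.
\end{lemma}

\begin{proof}
Write $\omega_i=\omega(\cdot-(\lambda a_i,0))$ and $W=\max_i\omega_i$. Then
\[
\|U\|^2=\int U\sum_it_i\omega_i^{p-1}\le\int U^2W^{p-2}\le|U|_p^2\,|W|_p^{p-2}.
\]
Since $\|\omega\|^2=|\omega|_p^p$, it follows that
\[
E(\hat U)=\|\omega\|^{-2}\Big(\frac{\|U\|}{|U|_p}\Big)^{\frac{2p}{p-2}}\le\frac{|W|_p^p}{|\omega|_p^p}\le\min\{m,\,C_0\lambda^N\}.
\]
Moreover $|U|_p\ge|\omega|_p/m$ and $\|U-\zeta U\|\le Ce^{-\lambda/2}$. So, if $me^{-\lambda/2}$ is small,
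\[
E(f_\lambda(\nu))\le\min\{m,\,C_0\lambda^N\}+Cm^2e^{-\lambda/2}.
\]
It suffices to take $m_0=\lceil C_0\lambda_0^N\rceil+1$ with $\lambda_0$ large.
\end{proof}

We shall work in the forward invariant set $M^*=\{u\in M:E(u)<m_0+1\}$ and derive a contradiction from the hypothesis
\[
(H)\qquad\mbox{there is no solution $u$ in $\Omega$ with $E(u)\le m_0+1$.}
\]

\section{Palais-Smale sequences near the obstacle}

Let $\Lambda=\{x_N:x\in K\}$. This set is closed by $(K_1)$, and unbounded in both directions by $(K_3)$. We call the components of $\R\setminus\Lambda$ the \emph{gaps} of $K$. By $(K_1)$ there is $D_0$ such that
\begin{equation}\label{D0}
\dist((0,z),K)\le D_0+\dist(z_k,\Lambda)\qquad\forall z\in\R^k .
\end{equation}

Our first result says that a nonzero profile cannot keep all its mass far from the cylinder. Its proof is a balance of forces, of the kind that appears in multi-bump constructions such as \cite{MPW}.

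\begin{prop}\label{lat}
Suppose that the gaps of $K$ have bounded length. Then there is $\delta>0$ such that $Q(v)\ge3\delta$ for every nonzero profile $v$ of a Palais-Smale sequence in $M^*$.
\end{prop}

\begin{proof}
Assume that there are nonzero profiles $v_n$ with $Q(v_n)\to0$. By Lemma \ref{sub}, Lemma \ref{split} applies to $(v_n)$, with $m\ge1$. We omit the index $n$ and pass to subsequences freely. All constants below are independent of $n$. Thus
\begin{equation}\label{rep}
v=G*v^{p-1}-G*\mu,\qquad\mu\ge0,\quad\supp\mu\subset\cC .
\end{equation}
By \eqref{D0}, $(K_2)$ and the argument that gave \eqref{fatou}, there is $\ell$ such that
\begin{equation}\label{thick}
|\{v=0\}\cap\cC\cap B((0,z),\ell)|\ge\theta\qquad\forall z\in\R^k .
\end{equation}
Put $r_i=|y^i|$ and order the bumps so that $r=r_1=\min_i r_i$. Let $d=\min_{i\ne j}|\xi^i-\xi^j|$, with $d=\infty$ if $m=1$. Both $r$ and $d$ tend to infinity.

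\medskip
\emph{Step 1: the balance equations.} Fix $\gamma<1<\sigma$ with $\sigma<p\gamma/2$, so that also $\sigma<(p-1)\gamma$. Since $-\Delta v+v\le v^{p-1}$ and $p$ is subcritical, the local bound for subsolutions \cite[Theorem 4.1]{HL} gives $\sup_{B(x,1)}v\le C|v|_{L^2(B(x,2))}$. Hence $v$ is bounded, and $v^{p-2}\le1-\gamma^2$ outside balls of a fixed radius around the points $\xi^i$. By comparison,
\begin{equation}\label{dec}
v(x)\le C\sum_ie^{-\gamma|x-\xi^i|}.
\end{equation}
Let $\chi_i$ be the indicator function of the set of points nearer to $\xi^i$ than to any other $\xi^j$, convolved with a fixed mollifier supported in the unit ball. Put $w_i=\chi_iv^{p-1}$. Then
\[
\sum_iw_i=v^{p-1},\qquad w_i\le Ce^{-(p-1)\gamma|x-\xi^i|},\qquad\int_{B(\xi^i,1)}w_i\ge c .
\]
As $\nabla\chi_i$ vanishes within distance $d/2-1$ of every $\xi^j$, \eqref{dec} yields
\[
\int w_i\nabla v=-\frac1p\int v^p\nabla\chi_i=O(e^{-\sigma d}).
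\]
Insert \eqref{rep} on the left. Since $\nabla G$ is odd, $\int w_i\,\nabla G*w_i=0$, and we obtain
\begin{equation}\label{bal0}
\sum_{j\ne i}\int w_i\,\nabla G*w_j+\Phi_i=O(e^{-\sigma d}),\q\quad\mbox{where }\ \Phi_i=\int\nabla G*w_i\,d\mu .
\end{equation}
The $j$-th term of the sum equals $(\nabla G*\phi)(\xi^i-\xi^j)$, where
\[
\phi(x)=\int w_i(\xi^i+s)\,w_j(\xi^j+s+x)\,ds\le Ce^{-\sigma|x|}.
\]
By Lemma \ref{conv} this term is $a_{ij}(e_{ij}+O(1/d))$, with
\[
a_{ij}=a_{ji}=\int w_i\,\big(|\nabla G|*w_j\big)\asymp\psi(|\xi^i-\xi^j|),\qquad e_{ij}=\frac{\xi^j-\xi^i}{|\xi^j-\xi^i|}.
\]
If $m\ge2$, put $a=\max a_{ij}\asymp\psi(d)$. Then \eqref{bal0} becomes
\begin{equation}\label{bal}
\sum_{j\ne i}a_{ij}e_{ij}+\Phi_i=O(a/d),\qquad i=1,\dots,m .
\end{equation}
If $m=1$, it reads $\Phi_1=0$.

\medskip
\emph{Step 2: the force of the obstacle.} Let $\rho(t)=t^{k/2}\psi(t)^2$, a decreasing function, and let $\Phi_i^z$ be the projection of $\Phi_i$ on $\R^k$. We claim that
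\begin{equation}\label{force}
|\Phi_i|\le C\sqrt{\rho(r_i)\rho(r)},\qquad|\Phi_i^z|\le Cr^{-1/2}\rho(r),\qquad|\Phi_1|\ge c\,\rho(r).
\end{equation}
Put $\psi_j(z)=\psi(|\xi^j-(0,z)|)$. By Lemma \ref{conv}, for $x=(y,z)\in\cC$,
\begin{equation}\label{dir}
\nabla G*w_i(x)=\alpha_i(x)\,\frac{\xi^i-x+O(1)}{|\xi^i-x|},\qquad\alpha_i(x)\asymp\psi_i(z).
\end{equation}
The same lemma gives $v\le\sum_jG*w_j\le C\sum_j\psi_j(z)$ on $B((0,z),R+3)$. Testing $\mu=v^{p-1}+\Delta v-v$ with a smooth cut-off function supported in this ball, we find
\begin{equation}\label{dens}
\mu\big(B((0,z),R+2)\big)\le C\sum_j\psi_j(z)\le C\psi(r).
\end{equation}
Since $\sqrt{t^2+s^2}-t\ge c\min\{s^2/t,s\}$ for $s,t>0$, we also have
\[
\int_{\R^k}\psi_j^2\,dz\le C\rho(r_j),\qquad\int_{\R^k}\psi_j^2\,\frac{(1+|z-z^j|)^2}{r_j^2}\,dz\le C\,\frac{\rho(r_j)}{r_j}.
\]
The two upper bounds in \eqref{force} now follow from \eqref{dir}, \eqref{dens} and the Cauchy-Schwarz inequality.

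For the lower bound, let $\mu'$ be the restriction of $\mu$ to $\{|z-z^1|\le2\sqrt r\}$, and let
\[
\Xi=\{x\in\cC\ :\ v(x)=0,\ |z-z^1|\le\sqrt r\}.
\]
By \eqref{thick}, $|\Xi|\ge cr^{k/2}$. By \eqref{rep}, $G*\mu\ge G*w_1\ge c\psi(r)$ a.e. on $\Xi$. By \eqref{dens}, $G*(\mu-\mu')=o(\psi(r))$ uniformly on $\Xi$. Hence
\[
\mu'(\R^N)\ge\int_\Xi G*\mu'\ge c\,r^{k/2}\psi(r).
\]
By \eqref{dir}, the component of $\nabla G*w_1$ along $(y^1/r,0)$ is nonnegative on $\cC$ and is at least $c\psi(r)$ on $\supp\mu'$. This completes the proof of \eqref{force}.

\medskip
\emph{Step 3: the distance between the bumps.} From \eqref{force} and Step 1 we get $m\ge2$ and $a\ge c\rho(r)$. We may assume that $a_{ij}/a\to\bar a_{ij}$. Call the pair $\{i,j\}$ \emph{active} if $\bar a_{ij}>0$; in this case $|\xi^i-\xi^j|=d+O(1)$.

Suppose that $a/\rho(r)\to\infty$. Take a connected component of the graph of active pairs that has at least one edge, and an index $i_0$ in it. On this component we may assume that $(\xi^i-\xi^{i_0})/d\to\bar\xi^i$, and \eqref{bal} gives $\sum_j\bar a_{ij}(\bar\xi^j-\bar\xi^i)=0$. Multiplying by $\bar\xi^i$ and summing, we get $\sum_{i,j}\bar a_{ij}|\bar\xi^i-\bar\xi^j|^2=0$. This is absurd, because $|\bar\xi^i-\bar\xi^j|=1$ for active pairs. Therefore $\psi(d)\asymp a\asymp\rho(r)$, that is,
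\begin{equation}\label{d}
d=2r+\frac{h-1}2\log r+O(1).
\end{equation}

Next, fix a coordinate $z_l$ and an active pair with $z_l^i<z_l^j$. Add the $z_l$-components of the equations \eqref{bal} over all the bumps whose coordinate $z_l$ does not exceed $z_l^i$. The interactions among these bumps cancel, and their interactions with the others are nonnegative. So, by \eqref{force},
\[
a_{ij}\,\frac{z_l^j-z_l^i}{|\xi^j-\xi^i|}\le C\,a\,r^{-1/2}.
\]
Thus $|z^i-z^j|=O(\sqrt r)$, and consequently
\begin{equation}\label{hor}
|y^i-y^j|=d+O(1)\qquad\mbox{for every active pair.}
\end{equation}

\emph{Step 4: conclusion.} Since $|\Phi_1|\ge ca$, the index $1$ belongs to an active pair. In its connected component choose $i$ with $r_i$ maximal. Then $r_i\le Cd$, and $2r_i\ge d-C$ by \eqref{hor}. As $h\ge2$, \eqref{d} shows that $r_i-r\to\infty$, so $\Phi_i=o(a)$ by \eqref{force}. On the other hand, if $\{i,j\}$ is active then $r_j\le r_i$, whence
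\[
e_{ij}\cdot\frac{(y^i,0)}{r_i}\le-\frac{|y^i-y^j|^2}{2r_i|\xi^i-\xi^j|}\le-c .
\]
The other pairs contribute $o(a)$ to the $i$-th equation in \eqref{bal}, so that equation cannot hold.
\end{proof}

We now use recurrence. The following result makes no assumption on the gaps.

\begin{prop}\label{conf}
Assume $(H)$, and let $u(t)=\eta(t,u_0)$ with $u_0\in M^*$. Suppose that there is $\delta>0$ such that $Q(v)\ge3\delta$ for every nonzero profile $v$ of a sequence $(u(t_n))$ with $t_n\to\infty$. Then $Q(u(t))\to0$ as $t\to\infty$, and $L(u_0)$ is an integer.
\end{prop}

\begin{proof}
Write $q(t,z)=q_{u(t)}(z)$. We make three observations.

(i) There is $D$ such that, for all large $t$, every $z$ with $q(t,z)\ge\delta$ is within distance $D$ of some $z'$ with $q(t,z')>2\delta$. Otherwise we would obtain a profile with $q_v(0)\ge\delta$ and $Q(v)\le2\delta$.

(ii) There are $j_0$ and $t_0$ such that $q(t,z)<\delta$ whenever $t\ge t_0$, $|j|\ge j_0$ and $|z_k-\tau_j|\le D$. Otherwise $q(t_n,z_n)\ge\delta$, where $t_n\to\infty$, $|j_n|\to\infty$, and $(0,z_n)$ stays within a bounded distance of a point $x_n=\tau_{j_n}e_N+x_n'$ with $x_n'$ a period of $K$. By $(K_3)$, $K-x_n\to K$. By Lemma \ref{stab}, a weak limit of $u(t_n)(\cdot+x_n)$ is then a solution in $\Omega$, against $(H)$.

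(iii) As $t\to\infty$, $q(t,z)\to0$ uniformly for $z_k$ in any bounded interval. This is proved like (ii), with translations by periods only.

Increase $t_0$ so that (i) holds for $t\ge t_0$. Among the $\tau_j$ with $|j|\ge j_0$, choose $\tau^-<\tau^+$ so far out that the continuous function
\[
g(t)=\sup\{q(t,z)\ :\ z_k\notin(\tau^-,\tau^+)\}
\]
satisfies $g(t_0)\le\delta$. Suppose that $g(t)>\delta$ at some time $t\ge t_0$, so that $q(t,z)>\delta$ for some $z$ with $z_k\notin(\tau^-,\tau^+)$. By (ii), $|z_k-\tau^\pm|>D$. Hence the point $z'$ given by (i) also has $z'_k\notin(\tau^-,\tau^+)$, and $g(t)>2\delta$. Thus $g$ omits the interval $(\delta,2\delta]$, and so $g(t)\le\delta$ for all $t\ge t_0$.

Together with (iii), this gives $\limsup_{t\to\infty}Q(u(t))\le\delta$. Therefore all profiles vanish and $Q(u(t))\to0$. By Lemma \ref{split}, $L(u_0)$ is an integer.
\end{proof}

\section{Proof of the theorem}

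\begin{lemma}\label{long}
If $K$ has arbitrarily long gaps, then $(H)$ is false.
\end{lemma}

\begin{proof}
If $u_n\in M$ and $E(u_n)\to1$, then $\|u_n-\omega(\cdot-\xi_n)\|\to0$ for suitable points $\xi_n$ \cite{L}, and $\dist(\xi_n,K)\to\infty$ by $(K_2)$. Hence, for every $D>0$, there is $\e(D)\in(0,1)$ with the following property:
\begin{equation}\label{barrier}
u\in M,\ E(u)<1+\e(D)\ \Longrightarrow\ u\mbox{ is a $1$-bump function and }\dist(\beta_1(u),K)>D .
\end{equation}
For a gap $(s-l,s+l)$ and $y\in\R^h$, put $\xi(y)=(y,0)+se_N$, and let $u_y\in M$ be the multiple of $\zeta\,\omega(\cdot-\xi(y))$ that lies in $M$. Choose the gap so long that, for all $y$,
\[
E(u_y)<1+\e(D_0),\qquad|\beta_1(u_y)-\xi(y)|\le D_1<l .
\]
Put $\e_1=\e(D_0+l)$, and choose $\lambda>D_1$ such that $E(u_y)<1+\e_1$ for $|y|=\lambda$.

Let $Y_t(y)\in\R^h$ and $X_t(y)\in\R$ be the first $h$ coordinates and the last coordinate of $\beta_1(\eta(t,u_y))$. By \eqref{D0} and \eqref{barrier}, $Y_t(y)\ne0$ if $|X_t(y)-s|=l$, and also if $|X_t(y)-s|\le l$ and $|y|=\lambda$. Therefore the degree at $0$ of $Y_t$ on the open set $\{|y|<\lambda,\ |X_t(y)-s|<l\}$ does not depend on $t$. It equals $1$ for $t=0$. So $Y_t$ has a zero in this set for every $t$, and there $E(\eta(t,u_y))\ge1+\e_1$, again by \eqref{D0} and \eqref{barrier}.

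The compact sets $\{|y|\le\lambda:E(\eta(t,u_y))\ge1+\e_1\}$ are thus nonempty, and they decrease with $t$. A point $y$ of their intersection satisfies
\[
1<L(u_y)<2 .
\]
Put $u(t)=\eta(t,u_y)$. By Lemma \ref{split} there is $\delta>0$ such that $Q(u(t))>3\delta$ for all large $t$. Let $v\ne0$ be the weak limit of $u(t_n)(\cdot+(0,z_n))$, where $t_n\to\infty$, and choose $z_n'$ with $q_{u(t_n)}(z_n')\ge3\delta$. If $|z_n-z_n'|$ were unbounded, there would be two nonzero profiles at diverging distance, and Lemma \ref{sub} would give $L(u_y)\ge2$. So $z_n-z_n'$ is bounded, and $Q(v)\ge3\delta$. If $(H)$ held, Proposition \ref{conf} would now imply that $L(u_y)$ is an integer, which is false.
\end{proof}

We turn to the case of bounded gaps and assume $(H)$. By Propositions \ref{lat} and \ref{conf}, $L$ takes positive integer values on $M^*$. Since $L$ is upper semicontinuous, the sets
\[
W_m=\{u\in M^*:L(u)\le m\}
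\]
are open in $M^*$. Moreover $W_0=\emptyset$, and $W_m\supset\{u\in M:E(u)<m+1\}$ for $m\le m_0$. The set $Z_m=W_m\setminus W_{m-1}$ is closed in $W_m$ and forward invariant. By Lemma \ref{test}, for $1\le m\le m_0$ the maps
\begin{equation}\label{pairs}
f_\lambda:(B_m,B_{m-1})\to(W_m,W_{m-1}),\qquad\lambda\ge\lambda_0,
\end{equation}
are well defined and mutually homotopic.

Let $SP^m(S)$ be the $m$-th symmetric product of $S$. Let $\varsigma:B_m\setminus B_{m-1}\to SP^m(S)$ send a measure to its support.

\begin{lemma}\label{proj}
Assume $(H)$ and that the gaps have bounded length. For $1\le m\le m_0$ there is a continuous map $\Pi:Z_m\to SP^m(S)$ such that, for all large $\lambda$, the map $\Pi\circ f_\lambda$ is homotopic to $\varsigma$ on the compact set
\[
A_\lambda=\{\nu\in B_m:f_\lambda(\nu)\in Z_m\}\subset B_m\setminus B_{m-1}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be given by Proposition \ref{lat}. Consider any sequence such that
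\begin{equation}\label{seq}
u_n\in Z_m,\qquad E(u_n)\to m,\qquad Q(u_n)\le\delta .
\end{equation}
By \eqref{grad} it is a Palais-Smale sequence, and by Proposition \ref{lat} all its profiles vanish. So $Q(u_n)\to0$, and Lemma \ref{split} applies with exactly $m$ bumps. Consequently, for $\e>0$ small enough, the set
\[
\cN=\{u\in Z_m\ :\ E(u)<m+\e,\ Q(u)<\delta\}
\]
consists of $m$-bump functions whose barycentres lie off $\{y=0\}$. It is also forward invariant, because $Q\ne\delta$ on $Z_m\cap\{E<m+\e\}$. Applying $(y,z)\mapsto y/|y|$ to the barycentres, we get a continuous map $\pi:\cN\to SP^m(S)$.

By Proposition \ref{conf}, the sets $\{u\in Z_m:\eta(j,u)\in\cN\}$, $j\in\N$, form an increasing open cover of $Z_m$. Let $(\varphi_j)$ be a locally finite partition of unity subordinate to it, and put $\vartheta=\sum_jj\varphi_j$. Then $\eta(\vartheta(u),u)\in\cN$, and we define
\[
\Pi(u)=\pi\big(\eta(\vartheta(u),u)\big).
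\]
On $\cN$ the semiflow provides a homotopy from $\pi$ to $\Pi$.

Now let $\lambda_n\to\infty$ and $\nu_n\in A_{\lambda_n}$. The functions $u_n=f_{\lambda_n}(\nu_n)$ are bounded multiples of the corresponding $\zeta U$, so $Q(u_n)\to0$. By Lemma \ref{test} they satisfy \eqref{seq} for large $n$. Hence $u_n\in\cN$, and the $m$ barycentres $\beta_i(u_n)$ diverge from one another. Each of them is within a fixed distance of one of the $m$ centres $(\lambda_na_j,0)$, since $\tilde u_n\le b$ far from these centres.

It follows that, for large $\lambda$ and $\nu\in A_\lambda$, we have $f_\lambda(\nu)\in\cN$, and sending each barycentre to the nearest centre is a bijection which depends continuously on $\nu$. The segments joining matched points avoid $\{y=0\}$. Moving along them deforms $\pi\circ f_\lambda$ into $\varsigma$.
\end{proof}

The next proof is the induction of Bahri and Coron \cite{BaC}, applied to the sets $W_m$. Homology and cohomology have coefficients in $\Z_2$.

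\begin{lemma}\label{short}
If the gaps of $K$ have bounded length, then $(H)$ is false.
\end{lemma}

\begin{proof}
Assume $(H)$. Fix $\lambda\ge\lambda_0$ so large that Lemma \ref{proj} applies for all $m\le m_0$, and write $f=f_\lambda$. The pair $(B_m,B_{m-1})$ is compact and triangulable, and $X_m=B_m\setminus B_{m-1}$ is a manifold of dimension $mh-1$. So there is a fundamental class $[B_m]\in H_{mh-1}(B_m,B_{m-1})$. We shall prove that
\begin{equation}\label{nz}
f_*[B_m]\ne0\quad\mbox{in }H_*(W_m,W_{m-1}),\qquad1\le m\le m_0 .
\end{equation}
This is a contradiction for $m=m_0$, because the maps \eqref{pairs} are homotopic and $f_{\lambda_0}(B_{m_0})\subset W_{m_0-1}$ by Lemma \ref{test}.

For $m=1$ we have $Z_1=W_1$ and $A_\lambda=B_1=S$. The map $\Pi\circ f$ is homotopic to the identity of $S$, so \eqref{nz} holds.

Let $m\ge2$. Fix $a_0\in S$, and let $Y\subset X_m$ be the set of measures whose support contains $a_0$. It is a closed submanifold of codimension $h-1$. The map
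\[
[0,1]\times B_{m-1}\to B_m,\qquad(t,\nu)\mapsto t\delta_{a_0}+(1-t)\nu,
\]
sends $(\{0,1\}\times B_{m-1})\cup([0,1]\times B_{m-2})$ into $B_{m-1}$. So it carries the product of the fundamental classes to a class $\Gamma\in H_*(B_m,B_{m-1})$. Its image lies in $Y\cup B_{m-1}$, and it is a homeomorphism over $Y$. Hence $\Gamma$ restricts on $X_m$ to the fundamental class of $Y$. Every point of $X_{m-1}$ whose support misses $a_0$ has exactly one preimage, and this lies on the face $t=0$. Such points are dense in $X_{m-1}$, so a comparison of local degrees gives
\begin{equation}\label{bd}
\partial\Gamma=[B_{m-1}]\quad\mbox{in }H_*(B_{m-1},B_{m-2}).
\end{equation}

By the Dold-Thom theorem \cite[Section 4.K]{H}, there is a class $\alpha\in H^{h-1}(SP^m(S))$ which restricts to the generator on each sphere obtained by moving one point and fixing the other $m-1$. Since $SP^m(S\setminus\{a_0\})$ is contractible, $\alpha$ lifts to a class relative to this subset. The pullback of the lift under $\varsigma$ belongs to $H^{h-1}(X_m,X_m\setminus Y)$ and is nonzero on every normal disc of $Y$. So it is the Thom class of $Y$, and $\varsigma^*\alpha$ is Poincar\'e dual to $Y$.

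The space $SP^m(S)$ is a finite polyhedron, hence an absolute neighbourhood retract. So $\Pi$ extends to an open neighbourhood $\mathcal U$ of $Z_m$ in $W_m$. For the same reason, $A_\lambda$ has an open neighbourhood $\mathcal V\subset X_m\cap f^{-1}(\mathcal U)$ on which $\Pi\circ f$ and $\varsigma$ are still homotopic. By excision,
\[
H_*(W_m,W_{m-1})=H_*(\mathcal U,\mathcal U\setminus Z_m),\qquad H_*(B_m,B_m\setminus A_\lambda)=H_*(\mathcal V,\mathcal V\setminus A_\lambda).
\]
In the last group the images of $\Gamma$ and $[B_m]$ satisfy $\Gamma=\varsigma^*\alpha\cap[B_m]$. By naturality of the cap product, $f_*\Gamma=\Pi^*\alpha\cap f_*[B_m]$. With \eqref{bd} this gives
\[
f_*[B_{m-1}]=\partial\big(\Pi^*\alpha\cap f_*[B_m]\big),
\]
and \eqref{nz} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
By Lemmas \ref{long} and \ref{short}, the complement of any nonempty closed set satisfying $(K_1)$--$(K_3)$ carries a solution with $E\le m_0+1$.

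Let $\cH$ be the closure of $\{K-te_N:t\in\R\}$ for the convergence defined in Section 1. By the Arzel\`a-Ascoli theorem it is a compact metrizable space. Its elements satisfy $(K_1)$ and $(K_2)$ with the same constants as $K$. By $(K_3)$, the half-orbits $\{K-te_N:\pm t\ge s\}$ are dense in $\cH$ for every $s$.

Given a nonempty open set $O\subset\cH$, an integer $s$ and a sign, consider the set of $K'\in\cH$ such that $K'-te_N\in O$ for some $t$ with $\pm t\ge s$. This set is open and contains the orbit of $K$, so it is dense. Letting $O$ run through a countable base, we see that the elements of $\cH$ all of whose half-orbits are dense form a residual set $\cH_0$. These elements are nonempty and satisfy $(K_3)$.

For $i\ge1$, let $\cH_i$ be the set of $K'\in\cH$ such that $\R^N\setminus K'$ carries a solution $v$ with $E(v)\le m_0+1$ and $q_v(0)\ge1/i$. By Lemma \ref{stab}, $\cH_i$ is closed. By the first paragraph, $\cH_0\subset\bigcup_{i\ge1}\cH_i$. So, by Baire's theorem, some $\cH_i$ has interior points.

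Consequently $K-t_je_N\in\cH_i$ for suitable numbers $t_j$ with $t_j\to\pm\infty$ as $j\to\pm\infty$. Translating back, we obtain solutions $u_j$ in $\Omega$ such that
\[
\|u_j\|^2\le(m_0+1)\|\omega\|^2,\qquad\int e^{-|x-t_je_N|}u_j\,dx\ge\frac1i .
\]
They are positive because $\Omega$ is connected. A fixed function can satisfy the second inequality only for finitely many $j$, so infinitely many of the $u_j$ are distinct.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AH} D.R. Adams, L.I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{AC} F. Alessio, M. Calanchi, Homoclinic-type solutions for an almost periodic semilinear elliptic equation on $\R^n$, \emph{Rend. Sem. Mat. Univ. Padova} 97 (1997).

\bibitem{BaC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.

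\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 365--413.

\bibitem{BW} T. Bartsch, T. Weth, Three nodal solutions of singularly perturbed elliptic equations on domains without topology, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 259--281.

\bibitem{BeC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, \emph{Arch. Rational Mech. Anal.} 99 (1987), 283--300.

\bibitem{CMP} G. Cerami, R. Molle, D. Passaseo, Positive solutions of semilinear elliptic problems in unbounded domains with unbounded boundary, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 41--60.

\bibitem{CP} G. Cerami, D. Passaseo, The effect of concentrating potentials in some singularly perturbed problems, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 257--281.

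\bibitem{CES} V. Coti Zelati, I. Ekeland, E. S\'er\'e, A variational approach to homoclinic orbits in Hamiltonian systems, \emph{Math. Ann.} 288 (1990), 133--160.

\bibitem{EL} M.J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982), 1--14.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, in \emph{Mathematical Analysis and Applications, Part A}, Academic Press, 1981, 369--402.

\bibitem{HL} Q. Han, F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2011.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kw} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

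\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{M1} R. Molle, Semilinear elliptic problems in unbounded domains with unbounded boundary, \emph{Asymptot. Anal.} 38 (2004), 293--307.

\bibitem{M2} R. Molle, Positive solutions for a nonlinear elliptic problem with strong lack of compactness, \emph{J. London Math. Soc.} 74 (2006), 441--452.

\bibitem{MNT} P. Montecchiari, M. Nolasco, S. Terracini, Multiplicity of homoclinics for a class of time recurrent second order Hamiltonian systems, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 523--555.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei, Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 14 (2012), 1923--1953.

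\bibitem{P} A. Pankov, Gap solitons in almost periodic one-dimensional structures, arXiv:1410.3287.

\bibitem{STT} E. Serra, M. Tarallo, S. Terracini, On the existence of homoclinic solutions for almost periodic second order systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 783--812.

\end{thebibliography}}

\end{document}
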